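\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\calS}{\mathcal S}
\newcommand{\calA}{\mathcal A}
\newcommand{\calG}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\ppad}{\mathsf{PPAD}}
\newcommand{\pun}{\mathrm{pun}}
\newcommand{\Sm}{\mathsf S}
\newcommand{\Cm}{\mathsf C}
\newcommand{\Pm}{\mathsf P}

\title{Horizon-Free Computation of Subgame-Perfect Equilibria\\ in General-Sum Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stationary equilibria of discounted general-sum stochastic games are $\ppad$-hard to approximate, even in turn-based games with discount factor $1/2$. Backward induction avoids this hardness, but its running time grows with the effective horizon and its output is not an equilibrium in late subgames. We show that neither drawback is necessary if the players share a polynomial amount of public memory.

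We give a deterministic algorithm that computes an $\eps$-subgame-perfect correlated equilibrium of any $n$-player stochastic game. Its running time is polynomial in $1/\eps$ and the input length, \emph{with the discount factor written in binary}. For turn-based games the output is an $\eps$-subgame-perfect equilibrium with public randomization. The bound on the number of memory states does not depend on the discount factor. The algorithm is a reduction to polynomially many zero-sum problems, which the recent algorithm for $\ell_\infty$ contractions solves in polynomial time. Zero-sum games are a special case, so for this solution concept general-sum games are no harder than zero-sum games, up to polynomial factors.
\end{abstract}

\section{Introduction}\label{sec:intro}

Stochastic games~\cite{Sha53} model agents who act repeatedly on a shared state, and they are the standard setting of multi-agent reinforcement learning. Two-player zero-sum discounted games are now understood about as well as one could hope. They have solutions that are valid from every state and at every time, and these can be approximated in polynomial time however close the discount factor $\gamma$ is to $1$~\cite{Ope26}. This paper gives a general-sum counterpart.

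The obvious candidate, stationary equilibrium, is intractable. Jin, Muthukumar and Sidford~\cite{JMS22} and Daskalakis, Golowich and Zhang~\cite{DGZ23} proved that it is $\ppad$-hard to approximate, even when only one player moves at each state and both $\gamma$ and the accuracy are constants. Both papers offer non-stationary strategies as the tractable alternative: truncate the game after roughly $1/(1-\gamma)$ stages and run backward induction. This leads us to ask, \emph{``what must be given up, besides stationarity, to solve a general-sum stochastic game?''} There are three natural suspects.
\begin{itemize}
\item \emph{\textbf{Perfection:} must the strategies cease to be an equilibrium once the planning horizon has passed, or once someone has deviated?}
\item \emph{\textbf{Long horizons:} must the running time grow polynomially with $1/(1-\gamma)$?}
\item \emph{\textbf{Many players:} must it grow exponentially with the number of players?}
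\end{itemize}
A single algorithm answers all three questions in the negative; see Table~\ref{tab:summary}.

\paragraph{Simultaneous games.} We compute a finite automaton that recommends an action to each player at each stage. Its state is public, and its recommendations are revealed after each stage. After every history and every recommendation, no player can gain more than $\eps$ in normalized discounted payoff by any history-dependent deviation. In particular, punishments are credible. The running time is polynomial in the size of the game, in $1/\eps$, and in $\log\frac1{1-\gamma}$.

\paragraph{Turn-based games.} When one player moves at a time, nothing needs to be private, and the automaton is an $\eps$-subgame-perfect equilibrium with public randomization. With one memory state such an automaton is a stationary equilibrium, which is $\ppad$-hard to find. With polynomially many it can be found in polynomial time.

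\paragraph{Absorbing games.} The same guarantees hold without discounting for terminal-payoff games that end with probability one, even when the expected duration is exponential. These include Condon's stopping simple stochastic games~\cite{Con92}.

\paragraph{Scope.} Our reduction to zero-sum problems is self-contained. The polynomial bound for those problems is quoted from recent preprints (Theorem~\ref{thm:oracle}). We do not obtain a running time polynomial in $\log(1/\eps)$, we do not remove the public randomization, and we do not treat general long-run average payoffs. We leave these three questions open.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|}
\hline
Solution concept & Complexity\\
\hline\hline
Stationary equilibrium~\cite{JMS22,DGZ23} & $\ppad$-hard for constant $\gamma$ and $\eps$\\
\hline
Non-stationary, valid at time $0$~\cite{JMS22,DGZ23} & Polynomial in $1/(1-\gamma)$\\
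\hline
History-dependent, via payoff sets~\cite{MI09,GM25} & Polynomial in $1/(1-\gamma)$; in general exponential in $n$\\
\hline
Finite memory, valid in every subgame (Theorem~\ref{thm:main}) & Polynomial in $\log\frac1{1-\gamma}$ and in $n$\\
\hline
\end{tabular}
\caption{Approximate equilibria of discounted general-sum stochastic games. The upper bounds concern correlated notions when moves are simultaneous.}\label{tab:summary}
\end{table}

\paragraph{Paper organization.} Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:overview} states the results and outlines the proof, and Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:found}--\ref{sec:main} prove the main theorem, and Section~\ref{sec:special} treats special classes of games.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Stochastic games.} A game $\calG=(n,\calS,\calA,p,r,\gamma)$ has $n$ players and $N=|\calS|$ states. At state $s$, player $i$ has a finite nonempty action set $\calA_{i,s}$, and $\calA_s=\prod_i\calA_{i,s}$. A joint action $a\in\calA_s$ gives rewards $r(s,a)\in[0,1]^n$, and the next state is drawn from $p(\cdot\mid s,a)$. The game is \emph{turn-based} if at each state at most one player has more than one action. The input lists $r$ and $p$ for every state and joint action. All numbers, including $\gamma\in(0,1)$, are rationals in binary, and $|\calG|$ denotes the input length.

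Player $i$'s payoff is $(1-\gamma)\,\E\sum_{t\ge0}\gamma^tr_i(s^t,a^t)\in[0,1]$. An error $\eps$ in the unnormalized sum used in~\cite{JMS22} is an error $(1-\gamma)\eps$ here. Equivalently, after each stage the game \emph{terminates} with probability $1-\gamma$ and pays the reward of that stage.

For an array $x\in\R^{n\times\calS}$ we write $x_i\in\R^{\calS}$ and $x(s)\in\R^n$. Inequalities, minima and addition of scalars are entrywise.

\paragraph{One-stage operators.} Let $\nu$ be a nonnegative measure on $\calA_s$, with total mass $|\nu|$ and marginals $\nu(a_i)$. For $w\in\R^{\calS}$ and $a_i,b\in\calA_{i,s}$, define
\[
Q_i^{a_i\to b}w(s,\nu)=\sum_{a_{-i}}\nu(a_i,a_{-i})\Big[(1-\gamma)\,r_i(s,b,a_{-i})+\gamma\sum_{s'}p(s'\mid s,b,a_{-i})\,w(s')\Big].
\]
This quantity is monotone in $w$, and adding a constant $c$ to $w$ adds $\gamma c\,\nu(a_i)$ to it. The values of obeying and of deviating optimally are
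\[
Q_iw(s,\nu)=\sum_{a_i}Q_i^{a_i\to a_i}w(s,\nu),\qquad
D_iw(s,\nu)=\sum_{a_i}\max_b Q_i^{a_i\to b}w(s,\nu)\ \ge\ Q_iw(s,\nu).
\]
For an array $x$, let $Qx(s,\nu)=(Q_ix_i(s,\nu))_{i\in[n]}$. We call $\nu$ \emph{$\kappa$-obedient for $x$} at $s$ if
\[
Q_i^{a_i\to b}x_i(s,\nu)\le Q_i^{a_i\to a_i}x_i(s,\nu)+\kappa\,\nu(a_i)\qquad\text{for all }i,a_i,b.
\]
This property is unchanged by scaling $\nu$ or adding a constant to $x$. A $0$-obedient probability distribution is a correlated equilibrium of a one-shot game, so one exists and can be found by linear programming.

A \emph{stationary profile} $\pi$ assigns to each state $s$ a distribution $\pi(s)$ on $\calA_s$. Its payoff array $d^\pi$ solves $d^\pi(s)=Qd^\pi(s,\pi(s))$.

\paragraph{Strategies with public memory.} A \emph{device} has a finite ordered set of \emph{modes}. For each mode $m$ and state $s$ it specifies a measure $\nu_m(s)$ on $\calA_s$ of mass at most $1$. If the mass is below $1$, it also specifies a \emph{fallback} mode $f(m,s)$ that precedes $m$. Finally, it specifies a mode $\pun_i(s)$ for every player $i$ and state $s$. A stage that begins in mode $m$ and state $s$ proceeds as follows.
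\begin{enumerate}
\item With probability $1-|\nu_m(s)|$, the mode changes to $f(m,s)$ and this step is repeated. No time passes. Otherwise $m$ is announced to everyone.
\item A joint action $a$ is drawn from $\nu_m(s)/|\nu_m(s)|$, and each player $i$ is told $a_i$.
\item The players choose actions $b$. Then $a$, $b$ and the next state $s'$ are revealed.
\item If $b=a$, the mode is kept. Otherwise it becomes $\pun_i(s')$, where $i$ is the least index with $b_i\ne a_i$.
\end{enumerate}

\begin{definition}\label{def:spe}
A device is \emph{$\eps$-subgame perfect} if the following holds for all $m,s,i$ and all $a_i$ with $\nu_m(s)(a_i)>0$. Suppose that $m$ is announced at $s$, that player $i$ is told $a_i$, and that the other players obey from now on. Then no history-dependent strategy gives $i$ a conditional payoff more than $\eps$ above that of always obeying. Payoffs are discounted from the current stage.
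\end{definition}

All pairs $(m,s)$ are covered, so the guarantee holds after every history, on or off the equilibrium path.

\paragraph{Zero-sum solver.} Apart from linear programming, our main theorem uses one outside result. It is due to OpenAI~\cite[Theorem~8]{Ope26}; see also Fearnley's exposition~\cite{Fea26}. We use the form proved in~\cite[Section~3.3]{LXF26}.

\begin{theorem}[Fixed points in the maximum norm]\label{thm:oracle}
Let $F:[-1,1]^d\to[-1,1]^d$ be nonexpansive in $\ell_\infty$, and given by an oracle that evaluates it at dyadic points to any requested precision. A dyadic $w$ with $\|F(w)-w\|_\infty\le2^{-q}$ can be found deterministically in bit time polynomial in $d$ and $q$, including the lengths of all queries and answers.
\end{theorem}

\section{Overview of results and techniques}\label{sec:overview}

\subsection{Results}

\begin{theorem}[Subgame perfection at any horizon]\label{thm:main}
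There is a deterministic algorithm that, given a stochastic game $\calG$ and a positive integer $1/\eps$, outputs an $\eps$-subgame-perfect device with $O(n^4N^4/\eps^5)$ modes. It runs in time polynomial in $|\calG|$ and $1/\eps$.
\end{theorem}

The algorithm uses Theorem~\ref{thm:oracle} only to approximate the fixed points of $O(n^4N^4/\eps^5)$ monotone $\gamma$-contractions on $\R^{\calS}$. Each is the Bellman operator of a zero-sum game between one player and the device.

\begin{corollary}[Turn-based games]\label{cor:turn}
For turn-based games with any number of players, an $\eps$-subgame-perfect equilibrium with public randomization can be computed in time polynomial in $|\calG|$ and $1/\eps$. The only zero-sum problems that arise are explicit turn-based stochastic games.
\end{corollary}

\begin{corollary}[Absorbing games]\label{cor:absorb}
Consider undiscounted games in which every behavior reaches a terminal state with probability one, and terminal states carry payoffs in $[0,1]^n$. An $\eps$-subgame-perfect device can be computed in time polynomial in the input length and $1/\eps$.
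\end{corollary}

Some zero-sum solver is unavoidable: in a zero-sum game, an $\eps$-subgame-perfect device determines the value to within $\eps$ (Proposition~\ref{prop:converse}).

\subsection{Techniques}

An incentive error of $\delta$ per stage can add up to $\delta/(1-\gamma)$. Incentives therefore seem to require exponential precision, and enforcing them at that precision for all players at once looks like the fixed-point problem that makes stationary equilibria hard.

We exploit an asymmetry. While player $i$ is being punished, only \emph{her} inequality must be accurate, because she can deviate again and again. The punishers' inequalities may be off by $O(\eps)$. A punisher who deviates starts her own punishment, so she collects this error only once. High precision for one player at a time is a zero-sum problem. Three constructions make this work.

\paragraph{Measuring time in jumps.} Given continuation payoffs $x$, we group the states into clusters on which $x$ is nearly constant. A \emph{block} is a stretch of play that halts at a rate proportional to its rate of leaving a cluster or terminating. It may last exponentially many stages, yet it lowers no one's payoff by more than $O(\eps)$ (Lemma~\ref{lem:harmless}). In the other direction, the entire infinite game is worth only polynomially many blocks. If one block of a stationary profile loses almost nothing relative to $x$, then playing that profile forever loses little (Lemma~\ref{lem:forever}).

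\paragraph{Zero-sum games inside a block.} Since blocks are harmless, the device may choose among them to minimize player $i$'s best-response payoff. Let $v_i$ be the value of this zero-sum game. At each state we take a correlated equilibrium $\pi$ of the one-shot game with continuation $v$. One block of $\pi$ gives every player at least $v$, so the $n$ punishments enforce it (Lemma~\ref{lem:step}). If this block lowers some entry of $x$ noticeably, we have found a harsher continuation and we repeat. Otherwise $\pi$ can be played forever.

\paragraph{Closing the loop.} Each such descent, or \emph{phase}, starts from a stationary profile, its \emph{seed}, and produces the next seed. The punishments of a phase enforce the next seed, but they themselves fall back on the previous one. This leaves the first seed unenforced, just as backward induction leaves its last stage unenforced. However, the minimum of the punishment values over all later phases is monotone and bounded. So for some phase the \emph{later} punishments already suffice, up to a small error, and all earlier phases can be discarded. We overstate each seed's payoff by a small constant from the outset. This absorbs the error, and the overstatement is counted only once along any play.

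\section{Related work}\label{sec:related}

\paragraph{Stationary and Markov equilibria.} Zinkevich, Greenwald and Littman~\cite{ZGL05} showed that value iteration can cycle in general-sum turn-based games. The hardness results of~\cite{JMS22,DGZ23} extend to stationary coarse correlated equilibria of single-controller games~\cite{FKPP26}. The non-stationary algorithms of~\cite{JMS22,DGZ23} guarantee equilibrium only from the start of play, in time polynomial in $1/(1-\gamma)$.

\paragraph{History-dependent equilibria.} The closest algorithms iterate on sets of payoff vectors, in the tradition of Abreu, Pearce and Stacchetti~\cite{APS90}. See Murray and Gordon~\cite{MG07}, Mac Dermed and Isbell~\cite{MI09}, and Gan and Majumdar~\cite{GM25}. These methods do more than ours in one respect: they approximate the set of equilibrium payoffs, or optimize over it. Their running times grow polynomially with $1/(1-\gamma)$ and, for simultaneous moves, exponentially with $n$. Zhang, Cheng and Conitzer~\cite{ZCC23} treat finite-horizon two-player turn-taking games. We know of no earlier polynomial-time algorithm for a subgame-perfect notion with $\gamma$ in binary, even for two-player turn-based general-sum games.

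\paragraph{Ideas we build on.} Player-specific punishments that restart after each deviation are due to Abreu~\cite{Abr88}. Thuijsman and Raghavan~\cite{TR97} and Solan and Vieille~\cite{SV02} build equilibria from zero-sum values, and Lemma~\ref{lem:step}(c) adapts their argument to a block. Their minmax threats need not be credible, which is the difficulty we address. Monotone iterations on the payoffs that players can demand appear in the work of Flesch, Kuipers, Schoenmakers and Vrieze~\cite{FKSV10} and of Brice, Raskin and van den Bogaard~\cite{BRB21}. Decomposing play into level sets and exits is standard for undiscounted games~\cite{Vie00}.

\paragraph{The zero-sum case.} Polynomial-time solvability with $\gamma$ in binary was open from the work of Condon~\cite{Con92} until 2026. Soleymani and Farina~\cite{SF26} gave a quasipolynomial algorithm for $\ell_\infty$ contractions, and~\cite{Ope26} gave a polynomial one. Asadi, Chatterjee, Ibsen-Jensen and Totzke~\cite{ACIT26} extended the method to undiscounted zero-sum values.

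\section{Foundational properties of devices and blocks}\label{sec:found}

Fix the parameters
\[
\eta=\frac\eps7,\qquad \sigma=\frac\eta N,\qquad \rho=\frac\eta2,\qquad \tau=\frac{\eta\sigma^2\rho}{32n}=\frac{\eta^4}{64\,nN^2},\qquad \zeta=(1-\gamma)\eta .
\]
Only $\zeta$ depends on $\gamma$, and the running time will depend only on its bit length.

\subsection{It suffices to check the first deviation}

Fix a device, and consider a stage that begins in mode $m$ and state $s$, before step~1. Let $W_m(s)\in\R^n$ be the payoff vector when everyone obeys. Let $B_{m,i}(s)$ be player $i$'s best-response payoff when the others obey, and put
\[
U_i(s)=B_{\pun_i(s),\,i}(s).
\]
Player $i$ faces a finite discounted Markov decision process. With $\nu=\nu_m(s)$ and $f=f(m,s)$, the Bellman equations are
\begin{align}
W_m(s)&=(1-|\nu|)\,W_f(s)+QW_m(s,\nu),\label{eq:W}\\
B_{m,i}(s)&=(1-|\nu|)\,B_{f,i}(s)+\sum_{a_i}\max\Big\{Q_i^{a_i\to a_i}B_{m,i}(s,\nu),\ \max_{b\ne a_i}Q_i^{a_i\to b}U_i(s,\nu)\Big\}.\label{eq:B}
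\end{align}
Terms involving $f$ are omitted when $|\nu|=1$.

\begin{lemma}[First deviation]\label{lem:first}
Suppose that for all $m,s,i$ and $b\ne a_i$, with $\nu=\nu_m(s)$,
\begin{equation}\label{eq:first}
Q_i^{a_i\to b}U_i(s,\nu)\le Q_i^{a_i\to a_i}W_{m,i}(s,\nu)+\eps\,\nu(a_i).
\end{equation}
Then the device is $\eps$-subgame perfect.
\end{lemma}

\begin{proof}
Fix $i$ and let $\Delta=\max_{m,s}(B_{m,i}(s)-W_{m,i}(s))\ge0$. Conditional on $(m,s,a_i)$, player $i$ gains at most $\gamma\Delta$ if she obeys at this stage. By \eqref{eq:first}, she gains at most $\eps$ if she disobeys. Equations \eqref{eq:W} and \eqref{eq:B}, with induction along the order of the modes, give $\Delta\le\max\{\gamma\Delta,\eps\}$. Hence $\Delta\le\eps$, and every conditional gain is at most $\eps$.
\end{proof}

\subsection{Blocks}

Fix $x\in[0,2]^{n\times\calS}$. Join two states when $\|x(s)-x(s')\|_\infty\le\sigma$, and call the connected components \emph{clusters}. The vectors $x(s)$ within one cluster differ by at most $N\sigma=\eta$ in $\ell_\infty$. Vectors in different clusters differ by more than $\sigma$.

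A stage is a \emph{jump} if the game terminates or moves to another cluster. For a measure $\nu$ on $\calA_s$, the jump mass is
\[
q_x(s,\nu)=\sum_a\nu(a)\Big[1-\gamma+\gamma\sum_{s'\text{ outside the cluster of }s}p(s'\mid s,a)\Big].
\]

\begin{definition}\label{def:block}
A \emph{block} for $x$ is a family $\nu=(\nu(s))_{s\in\calS}$ of nonnegative measures such that, for every $s$,
\begin{equation}\label{eq:block}
q_x(s,\nu(s))\le\rho\,\big(1-|\nu(s)|\big).
\end{equation}
\end{definition}

In a \emph{run} of the block, at state $s$ we \emph{halt} with probability $1-|\nu(s)|$ and play $a$ with probability $\nu(s)(a)$. The run continues until it halts or the game terminates. If halting at $s$ pays $w(s)\in\R^n$, then the expected payoff $T_\nu w$ is the unique solution $y$ of
\begin{equation}\label{eq:T}
y(s)=(1-|\nu(s)|)\,w(s)+Qy(s,\nu(s)).
\end{equation}
The right side is a monotone contraction in $y$, separately for each player. So an array satisfying \eqref{eq:T} with $\le$ lies below $T_\nu w$, and one satisfying it with $\ge$ lies above. Also, $T_\nu$ is monotone, and $T_\nu(w-c)\ge T_\nu w-c$ for $c\ge0$.

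\begin{lemma}[Blocks are harmless]\label{lem:harmless}
Every block $\nu$ for $x$ satisfies $T_\nu x\ge x-2\eta$.
\end{lemma}

\begin{proof}
Each step halts or jumps with probability at least $1-\gamma$, so one of the two eventually happens. By \eqref{eq:block}, at every step a jump is at most $\rho$ times as likely as a halt. Hence the run halts before its first jump with probability at least $1/(1+\rho)\ge1-\rho$. In that event a run from $s$ halts in the cluster of $s$ and pays player $i$ at least $x_i(s)-\eta$. All payments are nonnegative, so her expected payoff is at least $(1-\rho)(x_i(s)-\eta)\ge x_i(s)-\eta-2\rho$.
\end{proof}

A stationary profile $\pi$ defines the block
\[
\pi[x](s)=\frac{\pi(s)}{1+q_x(s,\pi(s))/\rho},
\]
for which \eqref{eq:block} holds with equality. The next lemma is what removes the horizon from the running time.

\begin{lemma}[One block controls the infinite game]\label{lem:forever}
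If $T_{\pi[x]}x\ge x-\tau$, then $d^\pi\ge x-\eta/2$.
\end{lemma}

\begin{proof}
Start at $s_0$ and run $\pi[x]$ repeatedly, restarting wherever it halts, until the game terminates. Let $J$ be the number of runs, and for $1\le j<J$ let $s_j$ be the state where run $j$ halts. Define $X_j=x(s_j)$ for $0\le j<J$, and let $X_J\in[0,1]^n$ be the reward paid at termination. Let $\E_j$ and $\Pr_j$ condition on the first $j$ runs.

Each run terminates with probability at least $(1-\gamma)\rho/(1+\rho)$, so $\E J<\infty$. This justifies the telescoping sums below. Halting neither uses a stage nor changes the state, so the stages played follow $\pi$, and $\E X_J=d^\pi(s_0)$. On the event $J>j$, the hypothesis gives $\E_j[X_{j+1}-X_j]\ge-\tau$ in every coordinate. Therefore
\begin{equation}\label{eq:loss}
d^\pi(s_0)\ge x(s_0)-\tau\,\E J .
\end{equation}

It remains to bound $\E J$. Because \eqref{eq:block} is tight, a run jumps before halting with probability exactly $\rho/(1+\rho)$. If that jump is not a termination, then with probability $1/(1+\rho)$ the run halts before jumping again. So with probability at least $\rho/(1+\rho)^2\ge\rho/4$, a run either terminates or halts outside the cluster where it began. In the second case $\|X_{j+1}-X_j\|_2>\sigma$. Since $X_j\in[0,2]^n$, on the event $J>j$ we have
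\begin{align*}
\E_j\big[\|X_{j+1}\|_2^2-\|X_j\|_2^2\big]
&=\E_j\|X_{j+1}-X_j\|_2^2+2\big\langle X_j,\ \E_j[X_{j+1}-X_j]\big\rangle\\
&\ge\sigma^2\Big(\frac\rho4-{\Pr}_j[J=j+1]\Big)-4n\tau .
\end{align*}
Now sum over $j$, using $\|X_J\|_2^2\le n$ and $4n\tau\le\sigma^2\rho/8$. This gives $n\ge(\sigma^2\rho/8)\,\E J-\sigma^2$, so $\E J\le16n/(\sigma^2\rho)$. By the choice of $\tau$, we get $\tau\,\E J\le\eta/2$, and \eqref{eq:loss} completes the proof.
\end{proof}

\section{Zero-sum games inside a block}\label{sec:zerosum}

Fix a rational array $x\in[0,2]^{n\times\calS}$. Let $\Omega_x(s)$ be the set of nonnegative measures on $\calA_s$ that satisfy \eqref{eq:block} and are $3\eta$-obedient for $x$. It is a polytope that contains $0$ and is described by polynomially many inequalities. For each player $i$, define $F_i:\R^{\calS}\to\R^{\calS}$ by
\begin{equation}\label{eq:F}
F_iw(s)=\min_{\nu\in\Omega_x(s)}\Big[(1-|\nu|)\,x_i(s)+D_iw(s,\nu)\Big].
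\end{equation}
Here the device picks $\nu$ to minimize player $i$'s payoff, and she best-responds to her recommendation.

The operator $F_i$ is monotone, and it is a $\gamma$-contraction in $\ell_\infty$ because $|\nu|\le1$. Taking $\nu=0$ shows that $F_iw\le x_i$, so $F_i$ maps $[0,2]^{\calS}$ into itself. A linear program, with one auxiliary variable for each $a_i$, evaluates \eqref{eq:F} and returns a minimizer.

\begin{lemma}[One step]\label{lem:step}
In time polynomial in $|\calG|$, $\log(1/\eps)$ and the bit length of $x$, one can compute an array $v$, blocks $\nu^1,\dots,\nu^n$ for $x$, and a stationary profile $\pi$ with the following properties.
\begin{enumerate}
\item[(a)] $x-3\eta\le v\le x$.
\item[(b)] For all $i$ and $s$, we have $\nu^i(s)\in\Omega_x(s)$ and
\[
(1-|\nu^i(s)|)\,x_i(s)+D_i(v_i+\zeta)(s,\nu^i(s))\le v_i(s)+\zeta .
\]
\item[(c)] For all $s$, the distribution $\pi(s)$ is $0$-obedient for $v$, and $\pi[x](s)\in\Omega_x(s)$. Moreover, $T_{\pi[x]}x\ge v$.
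\end{enumerate}
The bit lengths of $v$ and $\pi$ are bounded by a polynomial in $|\calG|$ and $\log(1/\eps)$ that does not depend on $x$.
\end{lemma}

\begin{proof}
Let $\delta=(1-\gamma)\zeta/2$. Apply Theorem~\ref{thm:oracle} to $F_i$, after translating the cube, to obtain a point with residual at most $\delta/2$. Round it to a dyadic grid with spacing between $\delta/8$ and $\delta/4$. The result $\tilde v_i$ satisfies $\|F_i\tilde v_i-\tilde v_i\|_\infty\le\delta$. Put $v_i=\tilde v_i-\zeta/2$. Since $F_i$ is a $\gamma$-contraction and $\delta+\gamma\zeta/2=\zeta/2$,
\begin{equation}\label{eq:bracket}
v_i\le F_iv_i\qquad\text{and}\qquad F_i(v_i+\zeta)\le v_i+\zeta .
\end{equation}
Let $\nu^i(s)$ be a minimizer in the definition of $F_i(v_i+\zeta)(s)$. This gives (b).

For (a), we have $v_i\le F_iv_i\le x_i$. By (b) and $D_i\ge Q_i$, the vector $v_i+\zeta$ satisfies player $i$'s part of \eqref{eq:T} with $\ge$, for the block $\nu^i$ and $w=x$. Lemma~\ref{lem:harmless} then gives $v_i+\zeta\ge(T_{\nu^i}x)_i\ge x_i-2\eta$. Since $\zeta\le\eta$, (a) follows.

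For (c), choose by linear programming a distribution $\pi(s)$ that is $0$-obedient for $v$. This program depends only on $\calG$ and $v$, which proves the claim about bit lengths. Let $\nu=\pi[x](s)$, a multiple of $\pi(s)$. By (a),
\[
Q_i^{a_i\to b}x_i(s,\nu)-3\eta\,\nu(a_i)\le Q_i^{a_i\to b}v_i(s,\nu)\le Q_i^{a_i\to a_i}v_i(s,\nu)\le Q_i^{a_i\to a_i}x_i(s,\nu),
\]
so $\nu\in\Omega_x(s)$. Obedience also gives $D_iv_i(s,\nu)=Q_iv_i(s,\nu)$. Using $\nu$ as a candidate in \eqref{eq:F}, we obtain
\[
v_i(s)\le F_iv_i(s)\le(1-|\nu|)\,x_i(s)+Q_iv_i(s,\nu).
\]
Thus $v$ satisfies \eqref{eq:T} with $\le$, and $v\le T_{\pi[x]}x$.
\end{proof}

\section{Computing a subgame-perfect device}\label{sec:main}

\subsection{The algorithm}

\paragraph{Phases.} Let $K=\lceil6nN/\eta\rceil$, and let $\pi^0$ be any pure stationary profile. For $k=0,\dots,K$, phase $k$ sets
\[
x^{k,0}=d^{\pi^k}+\eta
\]
and performs the following steps for $t=0,1,2,\dots$
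\begin{enumerate}
\item Apply Lemma~\ref{lem:step} to $x^{k,t}$, obtaining $v^{k,t}$, the blocks $\nu^{k,t,i}$, and $\pi^{k,t}$.
\item Compute $y^{k,t}=T_{\pi^{k,t}[x^{k,t}]}\,x^{k,t}$.
\item If $y^{k,t}\ge x^{k,t}-\tau$, set $\pi^{k+1}=\pi^{k,t}$ and $z^k=v^{k,t}$, and end the phase.
\item Otherwise set $x^{k,t+1}=\min\{x^{k,t},y^{k,t}\}$.
\end{enumerate}
Every $x^{k,t}$ lies in $[0,2]^{n\times\calS}$. Each execution of step~4 lowers the sum of its entries by more than $\tau$. A phase therefore has at most $2nN/\tau+1$ steps.

\paragraph{Choosing the phases to keep.} Find $\ell\in\{1,\dots,K\}$ such that
\begin{equation}\label{eq:window}
\min_{\ell\le k\le K}z^k\ \le\ z^{\ell-1}+\eta/2 .
\end{equation}
To see that one exists, let $\mu^\ell$ denote the left side, for $0\le\ell\le K$. The arrays $\mu^\ell$ are nondecreasing in $\ell$, and their entries lie in $[-1,2]$ by Lemma~\ref{lem:step}(a). If \eqref{eq:window} fails at $\ell$, then some entry of $\mu^\ell$ exceeds the same entry of $\mu^{\ell-1}\le z^{\ell-1}$ by more than $\eta/2$. If it failed for every $\ell$, the sum of the entries would increase by more than $K\eta/2\ge3nN$, which is impossible.

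From now on, $k$ ranges over $\ell,\dots,K$, and $t$ ranges over the steps of phase $k$. Define
\[
V=\min_{k,t}v^{k,t}.
\]

\paragraph{The device.} There are three kinds of modes.
\begin{itemize}
\item The \emph{seed mode} $\Sm^k$ uses the measures $\pi^k(s)$ and needs no fallback.
\item For each player $i$, the \emph{continuation mode} $\Cm^{k,t}_i$ uses the block $\pi^{k,t}[x^{k,t}]$.
\item For each player $i$, the \emph{punishment mode} $\Pm^{k,t}_i$ uses the block $\nu^{k,t,i}$.
\end{itemize}
At state $s$, both $\Cm^{k,t}_i$ and $\Pm^{k,t}_i$ fall back to the mode $f^{k,t}_i(s)$ responsible for the entry $x^{k,t}_i(s)$:
\[
f^{k,0}_i(s)=\Sm^k,\qquad
f^{k,t+1}_i(s)=\begin{cases}\Cm^{k,t}_i&\text{if }y^{k,t}_i(s)<x^{k,t}_i(s),\\ f^{k,t}_i(s)&\text{otherwise.}\end{cases}
\]
Order the modes with the seeds first and the rest by increasing $t$, so that fallbacks go to earlier modes. Finally, let $\pun_i(s)=\Pm^{k,t}_i$ for a pair $(k,t)$ with $v^{k,t}_i(s)=V_i(s)$.

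\subsection{Analysis}

We first show that the punishments enforce every seed we kept, including the first.

\begin{lemma}[Seeds]\label{lem:seed}
Let $u^k=z^{k-1}+\eta/2$. Then each $\pi^k(s)$ is $0$-obedient for $u^k$, and
\[
V\le u^k\le d^{\pi^k}+\eta .
\]
\end{lemma}

\begin{proof}
The profile $\pi^k$ and the array $z^{k-1}$ come from the last step of phase $k-1$, so obedience follows from Lemma~\ref{lem:step}(c). Let $x$ be the array at that step. The stopping test, Lemma~\ref{lem:forever} and Lemma~\ref{lem:step}(a) give $d^{\pi^k}\ge x-\eta/2\ge z^{k-1}-\eta/2$. This is the second inequality. For the first, if $k>\ell$ then $V\le z^{k-1}$ by the definition of $V$. If $k=\ell$, use \eqref{eq:window}.
\end{proof}

Next we bound the payoffs from obeying. The bound holds for all players, although the fallbacks were chosen with one player in mind.

\begin{lemma}[Obedient payoffs]\label{lem:onpath}
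If $m$ is $\Cm^{k,t}_i$ or $\Pm^{k,t}_i$, then $W_m\ge x^{k,t}-3\eta$.
\end{lemma}

\begin{proof}
Fix $k$ and $i$, and let $w^t(s)=W_{f^{k,t}_i(s)}(s)\in\R^n$. By \eqref{eq:W}, each of the two modes satisfies $W_m=T_{\nu_m}w^t$.

We show by induction that $w^t\ge x^{k,t}-\eta$. At $t=0$ both sides equal $d^{\pi^k}$. If the claim holds at $t$, then $W_{\Cm^{k,t}_i}\ge y^{k,t}-\eta$. The vector $w^{t+1}(s)$ is either $W_{\Cm^{k,t}_i}(s)$ or $w^t(s)$. In both cases it is at least $\min\{x^{k,t}(s),y^{k,t}(s)\}-\eta=x^{k,t+1}(s)-\eta$.

It follows that $W_m\ge T_{\nu_m}x^{k,t}-\eta$, and Lemma~\ref{lem:harmless} finishes the proof.
\end{proof}

The next lemma allows arbitrarily many deviations. It is the only place where high precision is needed.

\begin{lemma}[Punishments hold]\label{lem:punish}
For every player $i$, we have $U_i\le V_i+\eta$.
\end{lemma}

\begin{proof}
Fix $i$. Let $M_i$ consist of all modes $\Sm^k$, $\Cm^{k,t}_i$ and $\Pm^{k,t}_i$. Play cannot leave $M_i$ while only $i$ deviates. Assign to each $m\in M_i$ a potential $Z_m\in\R^{\calS}$:
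\[
Z_{\Sm^k}=d^{\pi^k}_i+\eta,\qquad Z_{\Cm^{k,t}_i}=y^{k,t}_i,\qquad Z_{\Pm^{k,t}_i}=v^{k,t}_i+\zeta .
\]
By induction on $t$, the potential of $f^{k,t}_i(s)$ at $s$ equals $x^{k,t}_i(s)$. The potential of $\pun_i(s)$ at $s$ equals $V_i(s)+\zeta$.

Fix $m\in M_i$ and $s$, and write $\nu=\nu_m(s)$ and $f=f(m,s)$. We claim that
\begin{equation}\label{eq:super}
(1-|\nu|)Z_f(s)+\sum_{a_i}\max\Big\{Q_i^{a_i\to a_i}Z_m(s,\nu),\ \max_{b\ne a_i}Q_i^{a_i\to b}(V_i+\zeta)(s,\nu)\Big\}\le Z_m(s)+\gamma\zeta|\nu| .
\end{equation}

\emph{Punishment modes.} Here $V_i+\zeta\le Z_m$, so the sum in \eqref{eq:super} is at most $D_iZ_m(s,\nu)$. Lemma~\ref{lem:step}(b) gives the claim.

\emph{Seed and continuation modes.} There is an array $u$ such that $\nu$ is $0$-obedient for $u$ and $V_i\le u_i\le Z_m$. For $\Sm^k$, take $u=u^k$ from Lemma~\ref{lem:seed}. For $\Cm^{k,t}_i$, take $u=v^{k,t}$ and use Lemma~\ref{lem:step}(c). Consequently
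\[
Q_i^{a_i\to b}(V_i+\zeta)(s,\nu)\le Q_i^{a_i\to a_i}Z_m(s,\nu)+\gamma\zeta\,\nu(a_i).
\]
The left side of \eqref{eq:super} is thus at most $(1-|\nu|)Z_f(s)+Q_iZ_m(s,\nu)+\gamma\zeta|\nu|$. For a continuation mode, the first two terms sum to $Z_m(s)$ by \eqref{eq:T}. For a seed mode, they sum to $d^{\pi^k}_i(s)+\gamma\eta\le Z_m(s)$. This proves \eqref{eq:super}.

Now let $E\ge0$ be the least nonnegative number with $B_{m,i}\le Z_m+E$ for all $m\in M_i$. Then $U_i\le V_i+\zeta+E$. Substituting both bounds into the sum in \eqref{eq:B} and applying \eqref{eq:super}, we get
\[
B_{m,i}(s)-Z_m(s)\le(1-|\nu|)\big(B_{f,i}(s)-Z_f(s)\big)+|\nu|\,\gamma(E+\zeta).
\]
By induction along the order of the modes, the left side is always at most $\gamma(E+\zeta)$. Hence $E\le\gamma(E+\zeta)$, that is, $E\le\gamma\zeta/(1-\gamma)$. Therefore $U_i\le V_i+\zeta/(1-\gamma)=V_i+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
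\textbf{Correctness.} We verify \eqref{eq:first} for every mode $m$ and every player $j$. Write $\nu=\nu_m(s)$.

Suppose that $m$ is $\Cm^{k,t}_i$ or $\Pm^{k,t}_i$, where $i$ may or may not equal $j$, and let $x=x^{k,t}$. Lemma~\ref{lem:punish} and $V\le v^{k,t}\le x$ give $U_j\le x_j+\eta$. The measure $\nu$ lies in $\Omega_x(s)$, so it is $3\eta$-obedient for $x$. Together with Lemma~\ref{lem:onpath}, this gives
\begin{align*}
Q_j^{a_j\to b}U_j(s,\nu)&\le Q_j^{a_j\to b}x_j(s,\nu)+\eta\,\nu(a_j)\\
&\le Q_j^{a_j\to a_j}x_j(s,\nu)+4\eta\,\nu(a_j)\ \le\ Q_j^{a_j\to a_j}W_{m,j}(s,\nu)+7\eta\,\nu(a_j).
\end{align*}

Suppose instead that $m=\Sm^k$. By Lemmas~\ref{lem:seed} and~\ref{lem:punish}, we have $U_j\le u^k_j+\eta$ and $u^k\le W_m+\eta$, and $\nu$ is $0$-obedient for $u^k$. The same chain of inequalities holds with total error $2\eta\,\nu(a_j)$.

Since $7\eta=\eps$, Lemma~\ref{lem:first} shows that the device is $\eps$-subgame perfect.

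\textbf{Runtime.} There are $O(nN/\eps)$ phases, each with $O(nN/\tau)=O(n^2N^3/\eps^4)$ steps. Each step solves $n$ fixed-point problems and creates at most $2n$ modes. Both totals are $O(n^4N^4/\eps^5)$.

It remains to bound the bit lengths. By Lemma~\ref{lem:step}, all the profiles $\pi^{k,t}$ have bit length at most a fixed polynomial, and so do the arrays $x^{k,0}$. The block $\pi^{k,t}[x^{k,t}]$ depends on $x^{k,t}$ only through its partition into clusters, so its bit length is also at most a fixed polynomial. The array $y^{k,t}$ solves the linear system \eqref{eq:T}, in which the entries of $x^{k,t}$ appear only on the right-hand side. By Cramer's rule, a common denominator for $x^{k,t+1}$ is obtained from one for $x^{k,t}$ by multiplying by an integer of fixed polynomial length. Bit lengths therefore grow only additively in $t$, and each step takes polynomial time.
\end{proof}

\section{Turn-based, absorbing and zero-sum games}\label{sec:special}

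\begin{proof}[Proof of Corollary~\ref{cor:turn}]
Only the mover receives a nontrivial recommendation, so announce it publicly before she moves. Her information is unchanged. The other players have no choice at this stage and would have learned the recommendation before their next one. Their conditional gain is at most $\gamma$ times their gain from the next stage, hence at most $\eps$. Obedience is therefore an $\eps$-subgame-perfect equilibrium of the game with a public random signal.

For the second claim, let $j$ be the mover at $s$. Call an action \emph{allowed} if its one-stage value for $j$, with continuation $x_j$, is within $3\eta$ of her best. Then $\Omega_x(s)$ is a simplex. Its vertices are $0$ and, for each allowed $a$, the point mass at $a$ scaled to make \eqref{eq:block} tight. The objective in \eqref{eq:F} is linear on this simplex, so the minimum is attained at a vertex. Thus $F_i$ describes the following turn-based game. The minimizer picks a vertex, and chance decides whether to halt with payoff $x_i(s)$. If play continues, the minimizer's action is played when $i\ne j$, and the maximizer picks the action when $i=j$.
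\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:absorb}]
Let $p_0$ be the least positive transition probability. Starting from the set of terminal states, repeatedly add a state at which every joint action enters the current set with positive probability. This exhausts $\calS$, since otherwise some behavior would avoid the terminal states forever. So from any state and under any behavior, a terminal state is reached within $N$ stages with probability at least $p_0^N$. The absorption time $H$ therefore satisfies $\E H\le Np_0^{-N}$.

Turn each terminal state into a self-loop whose reward is its payoff vector $g$, and set all other rewards to zero. Choose $\gamma=1-\eps p_0^N/(2N)$, which has polynomial bit length. Player $i$'s discounted payoff is $\E[\gamma^Hg_i]$, and under every behavior
\[
0\le\E[g_i]-\E[\gamma^Hg_i]\le(1-\gamma)\,\E H\le\eps/2 .
\]
An $(\eps/2)$-subgame-perfect device for the discounted game is thus $\eps$-subgame perfect for the original game.
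\end{proof}

\begin{proposition}[Converse reduction]\label{prop:converse}
Let $n=2$ and $r_2=1-r_1$, and let $\mathrm{val}(s)$ be the value of the game for player~$1$. Every $\eps$-subgame-perfect device satisfies $|W_{m,1}(s)-\mathrm{val}(s)|\le\eps$ for all $m$ and $s$.
\end{proposition}

\begin{proof}
Each player can ignore the device and follow a stationary optimal strategy~\cite{Sha53}, using fresh private randomness. Hence $W_{m,1}(s)\ge\mathrm{val}(s)-\eps$ and $W_{m,2}(s)\ge1-\mathrm{val}(s)-\eps$. The two payoffs sum to $1$.
\end{proof}

The payoffs $W_m$ can be computed from the linear system \eqref{eq:W}. Coarse approximation of simple stochastic games is as hard as solving them~\cite{DG11}. So any algorithm with the guarantee of Theorem~\ref{thm:main}, even for two players and a small constant $\eps$, must solve Condon's problem. The theorem shows that general-sum rewards, additional players and subgame perfection cost only a polynomial factor beyond the zero-sum problems \eqref{eq:F}.

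\end{document}
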